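\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\Tn}{{\mathbb T}^n}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\wphi}{\widehat\varphi}
\newcommand{\sub}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\done}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title{The regularity formula for anisotropic refinable functions: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Protasov and Zaitseva expressed the $L_2$ H\"older exponents of a refinable function with an arbitrary dilation matrix through spectral radii of the transfer operator on certain spaces of trigonometric polynomials. We show that their theorem is false as printed, because these spaces can be too large. The same formulas become true when the spaces are defined by a pointwise bound instead of by zeros. Our proof uses only elementary Fourier analysis and linear algebra. It treats all orders of smoothness at once and needs neither stability nor sum rules. For stable functions, we also compute the corrected spectral radii directly from the mask.
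\end{abstract}

\section{Introduction}

\sub{1.1. Refinement equations and their regularity}

A refinement equation with a matrix dilation has the form
\begin{equation}\label{ref}
\varphi(x)\ =\ \sum_{\nu\in Q}c_\nu\,\varphi(Mx-\nu),\qquad x\in\re^n .
\end{equation}
Here $M$ is an integer matrix with all eigenvalues outside the closed unit disc, $Q\subset\z^n$ is finite, and the real numbers $c_\nu$ sum to $m=|\det M|$. The compactly supported solution $\varphi$ with $\wphi(0)=1$ generates wavelets and subdivision schemes, whose quality depends on its smoothness. Throughout the paper $\varphi\in L_2(\re^n)$.

In one variable, the $L_2$-smoothness of $\varphi$ is given by the spectral radius of a transfer operator on a finite-dimensional space~\cite{E,V}. The same is true for isotropic matrices~\cite{J,RS}. For general $M$, Cohen, Gr\"ochenig and Villemoes~\cite{CGV} obtained such a result in an anisotropic Sobolev scale adapted to~$M$.

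The ordinary H\"older exponent for general $M$ was found by Charina and Protasov~\cite{CP} by the matrix method. They write $\re^n=J_1\oplus\dots\oplus J_q$, where the {\em spectral subspace} $J_s$ is the maximal invariant subspace on which all eigenvalues of $M$ have modulus $r_s$, and $r_1>\dots>r_q$. The smoothness is then measured along each $J_s$ separately. Protasov and Zaitseva~\cite{PZ} carried this idea over to the transfer operator.

\sub{1.2. The theorem of Protasov and Zaitseva}

The main result of~\cite{PZ} consists of Theorems~5.3 and~5.7 (we refer to the arXiv version throughout). It concerns a stable $\varphi$ satisfying the sum rules of order~$k$. Let $\widetilde\rho_{k,s}$ be the spectral radius of the transfer operator on a space of polynomials with prescribed zeros, whose definition is recalled in Section~\ref{s.ex}. The theorem asserts that $\varphi$ has $k$ derivatives in $L_2$ along $J_s$ if and only if $\frac12\log_{1/r_s}\widetilde\rho_{k,s}>k$, and that this number is then the H\"older exponent of order $k$ along~$J_s$.

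{\em This statement is false, so it cannot be proved as printed.} In Example~\ref{ex1} the formula gives $0.317\ldots$ for an exponent equal to~$1$, and the criterion denies the existence of derivatives that do exist. A further clause, that a stable $\varphi\in W_2^k$ must satisfy the sum rules of order $k$, is refuted by Example~\ref{ex2}.

Theorem~\ref{main} below proves the same criterion and the same formulas, for all $M$, $k$ and $s$, with that clause removed and the definition of the space corrected. The corrected space is the one that the proof in~\cite{PZ} sets out to describe by zeros (Remark~\ref{face}). Theorem~\ref{mask} replaces that description by a finite computation with the mask. Proposition~\ref{printed} shows that the printed formula remains a lower bound, and decides when it is exact in the generic case. We do not discuss the applications in~\cite{PZ} to tile B-splines and subdivision schemes.

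\sub{1.3. Notation}

We put $A=M^T$ and $\widehat f(\xi)=\int f(x)e^{-2\pi i(x,\xi)}dx$. The letter $C$ denotes positive constants independent of $j$, $\xi$ and $h$. The {\em mask} is $c(\xi)=\frac1m\sum c_\nu e^{-2\pi i(\nu,\xi)}$, so that $\wphi(A\xi)=c(\xi)\wphi(\xi)$. The {\em sum rules of order $k$} mean that $c$ has zeros of order at least $k+1$ on $A^{-1}\z^n\setminus\z^n$.

The support of $\varphi$ lies in the compact set $Y=\{\sum_{j\ge1}M^{-j}\nu_j:\nu_j\in Q\}$. Let $\Omega=(Y-Y)\cap\z^n$. A {\em polynomial} is a real even trigonometric polynomial, and $\cP_\Omega$ is the space of polynomials with frequencies in~$\Omega$. (For complex $c_\nu$, drop the word ``even''.) The transfer operator acts on $\z^n$-periodic functions by
$$
\cT p(\xi)\ =\ \sum_{d\,\in\,\z^n/A\z^n}\bigl|c(A^{-1}(\xi+d))\bigr|^2\,p(A^{-1}(\xi+d)).
$$
It is positive: $p\ge0$ implies $\cT p\ge0$.

For a compactly supported $f\in L_2$, the sum $\sum_{\nu\in\z^n}|\widehat f(\xi+\nu)|^2$ is a trigonometric polynomial. For $f=\varphi$ we denote it by $\Phi$. The function $\varphi$ is {\em stable} if its integer shifts form a Riesz basis of their closed span, which is equivalent to $\Phi>0$ everywhere~\cite{JM}.

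For a subspace $E\ne\{0\}$, let $|\xi|_E$ be the length of the orthogonal projection of $\xi$ onto~$E$. If $ME=E$, then
\begin{equation}\label{norm}
|A^j\xi|_E\ \le\ \|M^j|_E\|\ |\xi|_E,\qquad j\in\z .
\end{equation}
By Gelfand's formula, $\|M^{\pm j}|_{J_s}\|^{1/j}\to r_s^{\pm1}$ as $j\to+\infty$.

We write $\varphi\in W_2^k(E)$ if all derivatives of $\varphi$ of order $k$ along $E$ belong to $L_2$, that is, if $\int|\wphi|^2|\xi|_E^{2k}d\xi<\infty$. In this case the {\em H\"older exponent of order $k$ along $E$} is
$$
\alpha_{k,E}\ =\ k+\sup\bigl\{a\ge0:\ \|f(\cdot+h)-f\|_2\le C|h|^a,\ h\in E,\ \mbox{for all these derivatives } f\bigr\}.
$$
The {\em Sobolev exponent along $E$} is
$$
\sigma_E\ =\ \sup\Bigl\{\beta\ge0:\ \int|\wphi|^2\,|\xi|_E^{2\beta}\,d\xi<\infty\Bigr\}.
$$
We abbreviate $\alpha_{k,s}=\alpha_{k,J_s}$, $\sigma_s=\sigma_{J_s}$, $\alpha_k=\alpha_{k,\re^n}$ and $W_2^k=W_2^k(\re^n)$. The H\"older exponent $\alpha(\varphi)$ is $\alpha_k$ for the largest $k$ with $\varphi\in W_2^k$.

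\section{The roadmap}

\sub{2.1. Why zeros are not enough}

The polynomials $\sin^2\pi\xi_1+\sin^4\pi\xi_2$ and $\sin^2\pi\xi_1+\sin^2\pi\xi_2$ have the same zeros, of the same order. Yet no multiple of the first dominates the second. The matrix $A^{-1}$ contracts different directions at different rates, so the iterates of two such polynomials under $\cT$ may decay at different rates. A positive operator preserves domination, and we use domination to define our spaces.

\sub{2.2. The three steps}

\textbf{Step 1.} We take the polynomials dominated by one weight $g$. The smoothness of $\varphi$ bounds the iterates $\cT^jg$ from above, and hence bounds the spectral radius. The opposite bound comes from a single test function, a sum of powers of sines. This replaces the theory of invariant cones and their faces used in~\cite{PZ}.

\textbf{Step 2.} A linear recurrence sequence that tends to zero does so exponentially. This gives the strict inequality in the criterion, also when $M$ has Jordan blocks.

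\textbf{Step 3.} For stable $\varphi$, the weight $g$ can vanish only on a rational subtorus. This reduces the computation to one explicit polynomial. Step~3 is not needed for Theorem~\ref{main}.

\smallskip
Identity~(\ref{id}) below and the use of powers of sines are classical, and testing $\cT$ on the orbit of one nonnegative polynomial is familiar from the isotropic theory~\cite{E,V,J,RS}. The summation over dilated shells is the Littlewood--Paley argument of those papers and of~\cite{CGV}. Rational subspaces were used for tile B-splines in~\cite[Section~6]{PZ}.

\section{Auxiliary results}

For a function $w$ that is nonnegative or satisfies $|\wphi|^2w\in L_1$, set
$$
[w](\xi)=\sum_{\nu\in\z^n}|\wphi(\xi+\nu)|^2\,w(\xi+\nu),\qquad
I_j(w)=\int_{\re^n}|\wphi(\xi)|^2\,w(A^{-j}\xi)\,d\xi .
$$
The relation $\wphi(A\xi)=c(\xi)\wphi(\xi)$ gives $\cT[w]=[w\circ A^{-1}]$. Therefore
\begin{equation}\label{id}
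\int_{\Tn}\cT^j[w]\,d\xi\ =\ I_j(w),\qquad j\ge0 .
\end{equation}
A {\em test function of order $N\ge1$ on $E$} is $v(\xi)=\sum_l\sin^{2N}\pi(h_l,\xi)$, where $\{h_l\}$ is a basis of~$E$. For every sufficiently small $\delta>0$,
\begin{equation}\label{test}
v(\xi)\le C\min\{1,|\xi|_E\}^{2N}\ \ \mbox{for all }\xi,\qquad
v(\xi)\ge C^{-1}|\xi|_E^{2N}\ \ \mbox{if }|\xi|_E\le\delta .
\end{equation}

The first two lemmas are standard.

\begin{lemma}\label{poly}
{\rm(a)} The space $\cP_\Omega$ is invariant under $\cT$. For every polynomial $p$, we have $\cT^jp\in\cP_\Omega$ for large $j$.

{\rm(b)} Let $v$ be a test function and $f$ an even real algebraic polynomial with $|\wphi|^2f\in L_1$. Then $[fv]$ is a polynomial. If the vectors $h_l$ are short enough, then $[v]\in\cP_\Omega$.
\end{lemma}
{\tt Proof.} A small neighbourhood $U$ of the compact set $Y-Y$ contains no integer points outside~$\Omega$.

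(a) If $p$ has frequencies in $S$, then $\cT p$ has frequencies in $M^{-1}(S+Q-Q)$. The map $S\mapsto M^{-1}(S+Q-Q)$ fixes $Y-Y$, and its iterates eventually take any bounded set into~$U$.

(b) The Fourier coefficients of $[fv]$ are the values on $\z^n$ of the continuous function whose Fourier transform is $|\wphi|^2fv$. This function is a combination of derivatives of translates of $\varphi*\varphi(-\,\cdot)$, by vectors of length at most $N\max|h_l|$. So its support is compact, and lies in $U$ if the $h_l$ are short. \done

\begin{lemma}\label{holder}
If $\varphi\in W_2^k(E)$, then $\alpha_{k,E}=\min\{k+1,\sigma_E\}$.
\end{lemma}
{\tt Proof.} By Plancherel's theorem, $\alpha_{k,E}-k$ is the supremum of those $a\ge0$ for which
$$
D(h)\ :=\ \int|\wphi|^2\,|\xi|_E^{2k}\,\sin^2\pi(h,\xi)\,d\xi\ \le\ C|h|^{2a},\qquad h\in E .
$$
This bound holds if $a\le1$ and $\int|\wphi|^2|\xi|_E^{2k+2a}d\xi<\infty$, because $\sin^2t\le|t|^{2a}$. Conversely, suppose it holds. Fatou's lemma for $D(th)/t^2$, $t\to0$, shows that $a\le1$. For $0<b<a$, the integral $\int_ED(h)|h|^{-2b-\dim E}dh$ is finite, since $D$ is bounded. By Fubini's theorem and homogeneity, it is a positive multiple of $\int|\wphi|^2|\xi|_E^{2k+2b}d\xi$. \done

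The next lemma supplies all our lower bounds for spectral radii.

\begin{lemma}\label{shell}
Let $E\supset J_s$ be invariant under $M$, let $\tau$ be the least modulus of an eigenvalue of $M|_E$, and let $v$ be a test function of order $N$ on~$E$. If $\beta\ge0$ and $\mu>r_s^{2\beta}$, then
\begin{equation}\label{sum}
|\xi|_{J_s}^{2\beta}\ \le\ C\Bigl(1+\sum_{j\ge1}\mu^j\,v(A^{-j}\xi)\Bigr),\qquad \xi\in\re^n .
\end{equation}
Moreover, $\ \limsup_j I_j(v)^{1/j}\ \ge\ \max\{r_s^{-2\sigma_s},\,\tau^{-2N}\}$.
\end{lemma}
{\tt Proof.} Take $\delta$ from~(\ref{test}). For $|\xi|_E\le\delta$, inequality~(\ref{sum}) is trivial. Otherwise let $j\ge1$ be the first index with $|A^{-j}\xi|_E\le\delta$. Then $|A^{-j}\xi|_E>\delta/\|M\|$, so $v(A^{-j}\xi)\ge C^{-1}$. By~(\ref{norm}), $|\xi|_{J_s}^{2\beta}\le(\delta\|M^j|_{J_s}\|)^{2\beta}\le C\mu^j$. This proves~(\ref{sum}).

Let $R=\limsup I_j(v)^{1/j}$. If $R<r_s^{-2\sigma_s}$, choose $\beta>\sigma_s$ and $\mu>r_s^{2\beta}$ with $\mu R<1$. Integrating~(\ref{sum}) against $|\wphi|^2$ contradicts the definition of~$\sigma_s$.

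Finally, take a ball $B$ centred at the origin on which $|\wphi|\ge\frac12$ and $|A^{-j}\xi|_E\le\delta$ for all $j\ge0$. By~(\ref{test}), for every unit vector $y\in E$,
$$
I_j(v)\ \ge\ C^{-1}\int_B(M^{-j}y,\xi)^{2N}d\xi\ \ge\ C^{-1}|M^{-j}y|^{2N}.
$$
Maximizing over $y$ gives $I_j(v)\ge C^{-1}\tau^{-2Nj}$. \done

\section{The regularity theorem}

For an integer $k\ge0$ and $s=1,\dots,q$, put
$$
w_{k,s}(\xi)=\min\{1,|\xi|_{J_s}\}^{2k+2},\qquad g_{k,s}=[w_{k,s}],
$$
$$
P_{k,s}\ =\ \bigl\{p\in\cP_\Omega:\ |p|\le Cg_{k,s}\ \mbox{ a.e. for some }C\bigr\}.
$$
By~(\ref{norm}), $w_{k,s}\circ A^{-1}\le Cw_{k,s}$, so $\cT g_{k,s}\le Cg_{k,s}$. Since $\cT$ is positive, $P_{k,s}$ is an invariant subspace. Let $\rho_{k,s}$ be the spectral radius of $\cT$ on it.

\begin{theorem}\label{main}
Let $\varphi\in L_2(\re^n)$ be a refinable function with an arbitrary dilation matrix, and let $k\ge0$.

{\rm1)} $\varphi\in W_2^k(J_s)$ if and only if $\,\frac12\log_{1/r_s}\rho_{k,s}>k$. In this case
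$$
\alpha_{k,s}\ =\ \tfrac12\log_{1/r_s}\rho_{k,s}.
$$

{\rm2)} $\varphi\in W_2^k$ if and only if $\varphi\in W_2^k(J_s)$ for all $s$. In this case
$$
\alpha_k\ =\ \min_{s=1,\dots,q}\ \tfrac12\log_{1/r_s}\rho_{k,s}.
$$
There is a largest $k$ with $\varphi\in W_2^k$, and for it this minimum equals $\alpha(\varphi)$.
\end{theorem}
{\tt Proof.} Fix $s$ and omit the indices of $J,r,\sigma,w,P,\rho$. Let $v$ be a test function of order $k+1$ on $J$ with short vectors $h_l$. By~(\ref{test}) and Lemma~\ref{poly}, $[v]\in P$.

\smallskip
\textbf{Step 1.} We claim that
\begin{equation}\label{key}
\rho\ =\ \limsup_{j\to\infty} I_j(w)^{1/j}\ =\ r^{-2\min\{k+1,\,\sigma\}}.
\end{equation}
Suppose $0\le\beta\le k+1$ and $\int|\wphi|^2|\xi|_J^{2\beta}d\xi<\infty$. Since $w\le|\xi|_J^{2\beta}$, inequality~(\ref{norm}) gives $I_j(w)\le C\|M^{-j}|_J\|^{2\beta}$. For $p\in P$, positivity and~(\ref{id}) give $\|\cT^jp\|_1\le CI_j(w)$. Hence
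$$
\rho\ \le\ \limsup I_j(w)^{1/j}\ \le\ r^{-2\min\{k+1,\,\sigma\}}.
$$
On the other hand, $\|\cT^j[v]\|_1=I_j(v)$. Lemma~\ref{shell} with $E=J$ yields $\rho\ge\max\{r^{-2\sigma},r^{-2k-2}\}$, which proves~(\ref{key}).

\smallskip
\textbf{Step 2.} We claim that $\varphi\in W_2^k(J)$ implies $\sigma>k$. By dominated convergence,
$$
a_j\ :=\ \int|\wphi(\xi)|^2\,|\xi|_J^{2k}\,v(A^{-j}\xi)\,d\xi\ \to\ 0 .
$$
Let $\{b_l\}$ be an orthonormal basis of $J$. Expanding $|A^j\eta|_J^{2k}=\bigl(\sum_l(M^jb_l,\eta)^2\bigr)^k$, we obtain
$$
|A^j\eta|_J^{2k}\ =\ \sum_f t_f(j)\,f(\eta).
$$
Here $f$ runs over the monomials of degree $2k$ in the variables $(b_l,\eta)$, and each $t_f(j)$ is a fixed algebraic polynomial in the entries of $(M|_J)^j$. Putting $\eta=A^{-j}\xi$ and using~(\ref{id}), we get
$$
a_j\ =\ \sum_f t_f(j)\int_{\Tn}\cT^j[fv]\,d\xi .
$$
By Lemma~\ref{poly}, the iterates $\cT^j[fv]$ span a finite-dimensional space. So the integrals, like the entries of $(M|_J)^j$, satisfy linear recurrences in $j$ with constant coefficients. This property is preserved by sums and products. Thus, for large $j$, $a_j$ is a finite linear combination of sequences $j^lz^j$. Since $a_j\to0$, only terms with $|z|<1$ occur, and $a_j\le C\theta^j$ for some $\theta\in(0,1)$.

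Choose $\beta>0$ and $\mu$ with $r^{2\beta}<\mu<1/\theta$. Integrating~(\ref{sum}) against $|\wphi|^2|\xi|_J^{2k}$ gives $\sigma\ge k+\beta$, as claimed.

\smallskip
Thus $\varphi\in W_2^k(J)$ if and only if $\sigma>k$. By~(\ref{key}), $\frac12\log_{1/r}\rho=\min\{k+1,\sigma\}$, so assertion~1) follows from Lemma~\ref{holder}.

Since the subspaces $J_s$ span $\re^n$, the norms $|\xi|$ and $\max_s|\xi|_{J_s}$ are equivalent. This gives the criterion in~2) and the equality $\sigma_{\re^n}=\min_s\sigma_s$. Lemma~\ref{holder} then gives the formula. Finally, each $\rho_{k,s}$ is the modulus of one of the finitely many eigenvalues of $\cT|_{\cP_\Omega}$. Hence~(\ref{key}) forces $\sigma_s<\infty$, and a largest $k$ exists. \done

\begin{remark}\label{face}
{\em The proof in~\cite{PZ} works with the smallest face of the cone of nonnegative polynomials in $\cP_\Omega$ that contains all polynomials $[\prod_{l=0}^k\sin^2\pi(h_l,\cdot)]$ with short $h_l\in J_s$. Take ``face'' in the usual sense: a subcone that contains $p$ and $p'$ whenever it contains their sum. Then the span of that face is exactly $P_{k,s}$. Indeed, each of these polynomials is dominated by $g_{k,s}$, and their average $\bar g$ over all $h_l$ in a small ball dominates $g_{k,s}$. So the face consists of the $p\in\cP_\Omega$ with $0\le p\le C\bar g$, and these span $P_{k,s}$. The error in~\cite{PZ} is the passage from this face to its set of zeros.}
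\end{remark}

\section{Computing the spectral radii from the mask}

Call a subspace {\em rational} if it is spanned by integer vectors, and let $L_s$ be the smallest rational subspace containing $J_s$. The subspace $ML_s$ is rational and contains $J_s$, so $ML_s=L_s$. Let $\tau_s$ be the least modulus of an eigenvalue of $M|_{L_s}$. Choose any basis $\{e_l\}$ of $L_s$ consisting of integer vectors, and put
$$
u(\xi)\ =\ \sum_l\sin^{2N}\pi(e_l,\xi).
$$
By Lemma~\ref{poly}, the polynomials $u,\cT u,\cT^2u,\dots$ span a finite-dimensional space. Let $\lambda_{N,s}$ be the spectral radius of $\cT$ on it. Computing this number requires only $M$ and the mask.

\begin{theorem}\label{mask}
If $\varphi$ is stable, then $\lambda_{N,s}=\max\{r_s^{-2\sigma_s},\,\tau_s^{-2N}\}$ for every $N\ge1$. Consequently,
$$
\rho_{k,s}\ =\ \max\bigl\{\lambda_{N,s},\ r_s^{-2k-2}\bigr\}\qquad\mbox{whenever}\quad\tau_s^N\ge r_s^{k+1}.
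$$
\end{theorem}

In the rest of this section we omit the indices. We first locate the zeros of $g=g_{k,s}$.

\begin{lemma}\label{zeros}
If $\varphi$ is stable and $g(z)=0$, then $z\in L^\perp+\z^n$.
\end{lemma}
{\tt Proof.} The equality $g(z)=0$ means that $\wphi(z+\nu)=0$ for every $\nu\in\z^n$ with $z+\nu\notin J^\perp$. By stability, after an integer shift of $z$ we have $\wphi(z)\ne0$, and so $z\in J^\perp$. We show that $z\in L^\perp$.

Put $z_j=A^{-j}z$. Since the mask is periodic,
$$
\wphi(z+A^j\nu)\ =\ c(z_1)\cdots c(z_j)\,\wphi(z_j+\nu),\qquad\nu\in\z^n .
$$
For $\nu=0$, this shows that all factors on the right are nonzero. If $\nu\notin L^\perp$, then $\nu\notin J^\perp$, since otherwise the rational subspace $\nu^\perp$ would contain $L$. Then $z+A^j\nu\notin J^\perp$, whence $\wphi(z_j+\nu)=0$. Poisson's formula now gives, in $L_2$ on bounded sets,
$$
F_j(x)\ :=\ \sum_{\nu\in\z^n}e^{2\pi i(z_j,\nu)}\varphi(x-\nu)\ =\ \sum_{\nu\in\z^n\cap L^\perp}\wphi(z_j+\nu)\,e^{2\pi i(z_j+\nu,\,x)} .
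$$
Thus $F_j\ne0$ in $L_2([0,1]^n)$, and $F_j(\cdot+y)=e^{2\pi i(z_j,y)}F_j$ for $y\in L$.

Suppose $z\notin L^\perp$. The projections of the $z_j$ onto $L$ are nonzero and tend to zero, so we can keep infinitely many indices $j$ with distinct projections. On $[-1,2]^n$, all $F_j$ are combinations of the same finitely many shifts of $\varphi$. Hence a nontrivial finite combination $\sum b_jF_j$ over the retained indices vanishes there. It follows that
$$
\sum_j b_j\,e^{2\pi i(z_j,y)}F_j=0\quad\mbox{in }L_2([0,1]^n),\qquad y\in L,\ |y|<1 .
$$
Distinct exponentials are linearly independent on a ball. So $b_jF_j=0$ for all $j$, a contradiction. \done

{\tt Proof of Theorem~\ref{mask}.} We have $[u]=u\Phi$ and $C^{-1}\le\Phi\le C$. Therefore~(\ref{id}) gives
$$
\lambda\ =\ \limsup\|\cT^ju\|_1^{1/j}\ =\ \limsup I_j(u)^{1/j}.
$$
Lemma~\ref{shell} with $E=L$ yields $\lambda\ge\max\{r^{-2\sigma},\tau^{-2N}\}$.

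For the opposite bound, fix $k$. Since $\sigma>0$ by Step~2 above, we can take $\theta$ with $\max\{\rho_{k,s},\tau^{-2N}\}<\theta<1$. We show that
\begin{equation}\label{exit}
u(\xi)\ \le\ C\sum_{l\ge0}\theta^l\,g(A^l\xi).
\end{equation}
Let $d(\xi)=\min_{\nu\in\z^n}|\xi-\nu|_L$, the distance from $\xi$ to $L^\perp+\z^n$. The projection of $\z^n$ onto $L$ is discrete, because $L$ is rational. So there is $\delta>0$ such that $d(\xi)=|\xi|_L$ whenever $|\xi|_L\le\|M\|\delta$. The function $g$ is periodic and lower semicontinuous, as a sum of nonnegative continuous functions. By Lemma~\ref{zeros} and compactness, $g\ge C^{-1}$ on the set $\{d\ge\delta\}$.

Both sides of~(\ref{exit}) are periodic, and $u=0$ where $d=0$. So we may assume that $d(\xi)=|\xi|_L>0$. Let $l\ge0$ be the first index with $|A^l\xi|_L\ge\delta$. Then $|A^l\xi|_L=d(A^l\xi)$: by assumption if $l=0$, and by the choice of $\delta$ if $l\ge1$. Hence $g(A^l\xi)\ge C^{-1}$ and, as $d$ is bounded, $|A^l\xi|_L\le C$. By~(\ref{test}) and~(\ref{norm}), $u(\xi)\le C\|M^{-l}|_L\|^{2N}\le C\theta^l$. This proves~(\ref{exit}).

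By~(\ref{id}) and~(\ref{key}),
$$
I_j(g)\ =\ \int_{\Tn}\cT^j(g\Phi)\ \le\ C\int_{\Tn}\cT^jg\ =\ CI_j(w)\ \le\ C\theta^j .
$$
Since $g$ is bounded,~(\ref{exit}) now gives
$$
I_j(u)\ \le\ C\sum_{l\le j}\theta^lI_{j-l}(g)+C\sum_{l>j}\theta^l\ \le\ C(j+1)\theta^j .
$$
Thus $\lambda\le\max\{\rho_{k,s},\tau^{-2N}\}$ for every $k$. Letting $k\to\infty$ in~(\ref{key}) proves the first assertion. The second follows from the first and~(\ref{key}). \done

\section{The printed statement. Counterexamples}\label{s.ex}

\sub{6.1. What remains true}

Let $Z_{k,s}$ be the set of $z\in\re^n$ such that each point of $z+\z^n$ either lies in $J_s^\perp$ or is a zero of $\wphi$ of order at least $k+1$. The space used in~\cite{PZ}, which we denote by $\widetilde P_{k,s}$, consists of the $p\in\cP_\Omega$ with zeros of order at least $2k+2$ on $Z_{k,s}$. When this space is invariant under $\cT$, the number $\widetilde\rho_{k,s}$ is the spectral radius of $\cT$ on it.

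\begin{prop}\label{printed}
{\rm1)} $P_{k,s}\subset\widetilde P_{k,s}$. Hence $\widetilde\rho_{k,s}\ge\rho_{k,s}$, the printed criterion is sufficient, and the printed formulas are lower bounds for the exponents.

{\rm2)} If $\varphi$ is stable, the sum rules of order $k$ hold, and $L_s=\re^n$, then $\widetilde P_{k,s}$ is invariant and
$$
\widetilde\rho_{k,s}\ =\ \max\{\rho_{k,s},\ r_q^{-2k-2}\}.
$$
So in this case $\widetilde\rho_{k,s}=\rho_{k,s}$ exactly when $\rho_{k,s}\ge r_q^{-2k-2}$. This always holds if $q=1$.
\end{prop}
{\tt Proof.} 1) Let $z\in Z_{k,s}$. It suffices to show that $g_{k,s}(z+\eta)\le C|\eta|^{2k+2}$. The terms with $z+\nu\in J_s^\perp$ contribute at most $\Phi(z+\eta)|\eta|^{2k+2}$. For the other $\nu$, Taylor's formula gives
$$
|\wphi(z+\nu+\eta)|^2\ \le\ C|\eta|^{2k+2}\sum_{|\gamma|=k+1}\int_0^1|\partial^\gamma\wphi(z+\nu+t\eta)|^2\,dt .
$$
The sums $\sum_\nu|\partial^\gamma\wphi(\cdot+\nu)|^2$ are bounded, because $x^\gamma\varphi\in L_2$ has compact support.

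2) Lemma~\ref{zeros} gives $Z_{k,s}\subset\z^n$. Every nonzero $\nu\in\z^n$ satisfies $A^{-j}\nu\in A^{-1}\z^n\setminus\z^n$ for some $j\ge1$, and $c(A^{-j}\xi)$ is a factor of $\wphi(\xi)$. By the sum rules, $\wphi$ has a zero of order at least $k+1$ at $\nu$. Hence $Z_{k,s}=\z^n$, and $\widetilde P_{k,s}$ consists of the $p\in\cP_\Omega$ dominated by $u=\sum_l\sin^{2k+2}\pi\xi_l$.

The sum rules also give $\cT u\le Cu$. So $\widetilde P_{k,s}$ is invariant and contains $\cT^ju$ for large $j$. Therefore $\widetilde\rho_{k,s}=\limsup\|\cT^ju\|_1^{1/j}=\lambda_{k+1,s}$. It remains to apply Theorem~\ref{mask}, with $\tau_s=r_q$, and~(\ref{key}). \done

\sub{6.2. Two counterexamples}

\begin{ex}\label{ex1}
{\em (The printed formula and criterion fail.) Let
$$
M=\begin{pmatrix}0&3\\1&1\end{pmatrix},\qquad c_0(\xi)=\tfrac13\bigl(1+e^{-2\pi i\xi_1}+e^{-4\pi i\xi_1}\bigr).
$$
The eigenvalues $(1\pm\sqrt{13})/2$ are irrational, so $L_1=L_2=\re^2$. Their moduli are $r_1=2.302\ldots$ and $r_2=1.302\ldots$. The points $(0,0),(1,0),(2,0)$ represent $\z^2/M\z^2$. Hence the refinable function $\chi$ with mask $c_0$ is the normalized indicator of a compact set of positive measure~\cite{GH}. Let $\varphi$ be the convolution of $K$ copies of $\chi$. Its mask is $c_0^K$.

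We have $A^{-1}\xi=\bigl(\frac{\xi_2-\xi_1}{3},\,\xi_1\bigr)$, and $c_0$ vanishes exactly when $\xi_1\in\pm\frac13+\z$. So the sum rules of order $K-1$ hold. The map $A^{-1}$ takes the square $B=[-\frac12,\frac12)^2$ into $B\cap\{|\xi_1|<\frac13\}$. Therefore $\wphi(\xi)=\prod_{j\ge1}c_0(A^{-j}\xi)^K$ has no zeros in $B$, and $\varphi$ is stable.

By Theorem~\ref{main} with $k=0$, we have $\|\chi(\cdot+h)-\chi\|_2\le C|h|^a$ for some $a>0$. The same bound holds in $L_1$, by compactness of the support. Taking $h=\xi/(2|\xi|^2)$ gives $|\widehat\chi(\xi)|\le C|\xi|^{-a}$. So, given $k\ge0$, we can choose $K>k$ with $\varphi\in W_2^{k+1}$. Then $\alpha_{k,1}=\alpha_k=k+1$. However, Proposition~\ref{printed} gives $\widetilde\rho_{k,1}=r_2^{-2k-2}$, that is,
$$
\tfrac12\log_{1/r_1}\widetilde\rho_{k,1}\ =\ (k+1)\,\frac{\log r_2}{\log r_1}\ =\ (k+1)\cdot0.317\ldots
$$
For $k=0$ this contradicts \cite[Theorem~5.3]{PZ}. For $k\ge1$ this number is less than $k$, so \cite[Theorem~5.7]{PZ} would imply $\varphi\notin W_2^k$.

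The mechanism is that the slow direction $J_2$ contributes to the radius used for the fast direction $J_1$. It was noticed in~\cite{CP} that, for this reason, one radius cannot serve all directions when $\varphi$ is Lipschitz.}
\end{ex}

\begin{ex}\label{ex2}
{\em (The sum rules are not necessary.) Let $M={\rm diag}(2,4)$ and
$$
c(\xi)\ =\ \Bigl(\frac14\sum_{l=0}^3e^{-2\pi il\xi_2}\Bigr)^3\Bigl(\cos^2\pi\xi_1+\frac i2\sin2\pi\xi_2\Bigr).
$$
The coefficients are real and the sum rules of order $0$ hold. Those of order $1$ fail, since $\partial_2c(\frac12,0)=\pi i$. With $S(t)=\frac{\sin\pi t}{\pi t}$, we have
$$
|\wphi(\xi)|^2=S(\xi_2)^6\prod_{j\ge1}(a_j+t_j),\qquad a_j=\cos^4\frac{\pi\xi_1}{2^j},\quad t_j=\frac14\sin^2\frac{2\pi\xi_2}{4^j}.
$$
Since $\prod_{l>j}a_l=S(2^{-j}\xi_1)^4$, the function $\wphi$ has no zeros in $[-\frac12,\frac12]^2$. Next, $a_j+t_j\le\frac54$ and $t_j\le\pi^2\xi_2^2\,16^{-j}$. Telescoping gives
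$$
\prod_{j\ge1}(a_j+t_j)=\prod_{j\ge1}a_j+\sum_{j\ge1}t_j\prod_{l<j}(a_l+t_l)\prod_{l>j}a_l\ \le\ C(1+\xi_2^2)\sum_{j\ge0}\Bigl(\frac5{64}\Bigr)^jS(2^{-j}\xi_1)^4 .
$$
Now $\int(1+t^2)S(2^{-j}t)^4dt\le C8^j$ and $\int(1+t^2)^2S(t)^6dt<\infty$. Hence $\int|\wphi|^2(1+|\xi|^2)\,d\xi<\infty$. Thus $\varphi$ is stable and belongs to $W_2^1$, although the sum rules of order $1$ fail.}
\end{ex}

\end{document}
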